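\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ms}{\mathscr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Murphy's Law for substacks of moduli stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

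\begin{document}

\begin{abstract}
Bragg and Lieblich showed that every Deligne--Mumford gerbe over a field is a residual gerbe of the moduli stack of curves. We extend this from gerbes to stacks of any dimension over any noetherian base. A separated Deligne--Mumford stack of finite type is Zariski locally a substack of some $\ms M_g$ if and only if its coarse space is a scheme. For $\ms A_g$ there is exactly one further condition, the local existence of a central involution. In characteristic $p$ we obtain global results: every such stack with affine coarse space is a closed substack of some $\ms M_g$, and we determine all stacks that are substacks of some $\ms A_g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In 1983, Madden and Valentini \cite{MV} showed that over an algebraically closed field every finite group $G$ is the full automorphism group of a curve. In other words, the classifying stack $\mathrm BG$ is a closed substack of some $\ms M_g$. Bragg \cite{Br} extended this to finite \'etale group schemes over any field. The strongest result of this kind that we know is due to Bragg and Lieblich \cite{BL}: over a field $K_0$, every Deligne--Mumford gerbe over a finitely generated extension of $K_0$ is a residual gerbe of some $\ms M_g$. They call this property \emph{Stacky Murphy's Law}, after Vakil's theorem \cite{Va} on singularities of moduli spaces. They also consider it for abelian varieties and for canonically polarized varieties.

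A gerbe over a field has a single point. It does not record how stabilizers vary in a family, how they act on normal directions, or what the geometry of the family is. In this paper we replace gerbes by Deligne--Mumford stacks of any dimension, which may be nonreduced, wild, or of mixed characteristic. We determine exactly which of them occur locally inside the moduli stacks of curves and of abelian varieties. A precursor in dimension one is the theorem of Diaz, Donagi and Harbater \cite{DDH} that every curve over $\ol{\mathbf Q}$ is birational to a Hurwitz space.

\subsection*{Notational convention}
Throughout, $S$ is a noetherian scheme, and a \emph{curve} is smooth and proper with geometrically connected fibers. We write $\ms M_\bullet=\bigsqcup_{g\geq2}\ms M_g$ for the stack of curves and $\ms A_\bullet=\bigsqcup_{g\geq1}\ms A_g$ for the stack of principally polarized abelian varieties. The rigidification of $\ms A_\bullet$ along $\{\pm1\}$ is $\ms A^{\rm rig}_\bullet$. As in \cite{BL}, $\ms M^d_\omega$ classifies smooth canonically polarized $d$-folds whose automorphism group scheme is reduced. An immersion is a locally closed immersion.

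\subsection{Statement of the main results}

\begin{Definition}
A stack $\ms X$ over $S$ \emph{embeds locally} in a stack $\ms M$ over $S$ if every point of $\ms X$ has a Zariski open neighborhood that admits an $S$-immersion into $\ms M$. A \emph{sign} on $\ms X$ is a section of the inertia stack of $\ms X$ that has order exactly $2$ at every point.
\end{Definition}

For example, $-1$ is a sign on $\ms A_\bullet$, and hence on each of its substacks.

\begin{Theorem}\label{thm:local}
Let $\ms X$ be a separated Deligne--Mumford stack of finite type over $S$, with coarse space $X$.
\begin{enumerate}
\item $\ms X$ embeds locally in $\ms M_\bullet$ if and only if $X$ is a scheme.
\item $\ms X$ embeds locally in $\ms A_\bullet$ if and only if $X$ is a scheme and $\ms X$ has a sign Zariski locally. It embeds locally in $\ms A_\bullet^{\rm rig}$ if and only if $X$ is a scheme.
\item If $X$ is a scheme, then $\ms X$ embeds locally in $\ms M^d_\omega$ for every $d\geq1$.
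\end{enumerate}
In \textup{(1)} and \textup{(2)} we may take $g$ arbitrarily large, and if $S$ is the spectrum of a field we may take the immersions to be closed.
\end{Theorem}

In positive characteristic the localization can largely be removed.

\begin{Theorem}\label{thm:global}
Let $K_0$ be a field of characteristic $p>0$.
\begin{enumerate}
\item Every separated Deligne--Mumford stack of finite type over $K_0$ with affine coarse space is isomorphic to a closed substack of some $\ms M_g$.
\item A stack over $K_0$ admits an immersion into some $\ms A_g$, $g\geq1$, if and only if it is isomorphic to $[Y/\Gamma]$, where $Y$ is a quasi-projective scheme and $\Gamma$ is a finite group with a central element of order $2$ that acts trivially on $Y$. The image may be taken inside the supersingular locus.
\end{enumerate}
\end{Theorem}

The proofs start by presenting $\ms X$ locally as a quotient by a finite group $\Gamma$. It then suffices to embed a few universal stacks, such as the quotient of an affine space by a permutation action of $\Gamma$. For curves we use non-Galois covers of a fixed curve with a free $\Gamma$-action, and we record the point of affine space in the branch divisor. We move this divisor by adding $p$th powers to its equation, so that it never degenerates in characteristic $p$. The other characteristics are reached by lifting. For abelian varieties we glue many elliptic curves along a torsion subgroup whose symmetry group is essentially $\Gamma$.

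\begin{Remark}\label{rem:BL}
The main theorem of \cite{BL} asserts Stacky Murphy's Law for $\ms A_\bullet$ itself. This needs a correction: because of the automorphism $-1$, the gerbe $\mathrm B(\Z/3)$ does not occur. The argument given there uses the Torelli map, which on non-hyperelliptic curves is an immersion into $\ms A_\bullet^{\rm rig}$ and not into $\ms A_\bullet$. Corollary \ref{cor:gerbes} gives the complete answer for $\ms A_\bullet$.
\end{Remark}

\begin{Remark}
We do not give bounds on $g$, and we do not know whether the converse of Theorem \ref{thm:local}(3) holds over every base.
\end{Remark}

\subsection{Consequences for residual gerbes}

Passing to generic points, we recover the theorem of Bragg and Lieblich, with a new proof for curves, and we settle the case of abelian varieties.

\begin{Corollary}\label{cor:gerbes}
Let $K/K_0$ be a finitely generated field extension and let $\ms G$ be a Deligne--Mumford gerbe over $K$ with finite inertia. Then $\ms G$ is a residual gerbe of each of the $K_0$-stacks $\ms M_\bullet$, $\ms A_\bullet^{\rm rig}$ and $\ms M^d_\omega$. It is a residual gerbe of $\ms A_\bullet$ if and only if it has a sign.

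In particular, a finite \'etale group scheme over a field $K$ is the automorphism group scheme of a nonzero principally polarized abelian variety over $K$ if and only if it has a central $K$-point of order $2$.
\end{Corollary}

\subsection{Some obstructions to global embeddings}

\begin{Example}
By Theorem \ref{thm:global}(1), every affine variety in characteristic $p$ is a closed substack of some $\ms M_g$. Over $\mathbf C$, by contrast, every morphism from $\A^1$ to $\ms M_g$ or $\ms A_g$ is constant, by Liouville's theorem. So both parts of Theorem \ref{thm:global} fail in characteristic $0$. Affineness cannot be dropped from part (1), since in every characteristic a family of curves of genus $\geq2$ over $\PP^1$ is isotrivial \cite{Sz}.
\end{Example}

One might still hope to make Theorem \ref{thm:local}(1) global for projective stacks by allowing stable curves. This also fails.

\begin{Proposition}\label{prop:plane}
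Over $\mathbf C$, every morphism from $\PP^2$ to the stack $\ol{\ms M}_g$ of stable curves is constant.
\end{Proposition}

\subsection{Organization of this paper}
In \S\ref{sec:quot} we reduce to quotients by finite groups. We construct the families of curves in \S\ref{sec:curves} and the families of abelian varieties in \S\ref{sec:ab}. In \S\ref{sec:proofs} we deduce the results stated above.

\section{Quotient presentations}\label{sec:quot}

In this section $A$ is a noetherian ring and $\ms X$ is a separated Deligne--Mumford stack of finite type over $A$ with coarse space $\Spec A$. We need the following preliminary reduction.

\begin{Proposition}\label{prop:quot}
\begin{enumerate}
\item Every point of $\ms X$ has an open neighborhood of the form $[Y/\Gamma]$, with $Y$ affine and $\Gamma$ a finite group.
\item If $A$ is an $\F_p$-algebra of finite Krull dimension, then $\ms X$ itself has this form.
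\end{enumerate}
\end{Proposition}

For related results on quotient stacks, see Kresch \cite{Kr}. We give a full proof, modeled on Gabber's treatment of the Brauer group of an affine scheme \cite{Ga}. Recall that coarse spaces commute with flat base change, and that \'etale locally on $\Spec A$ the stack $\ms X$ has the form $[\Spec B/G]$ with $G$ finite \cite[Chapter 11]{Ol}.

\begin{Definition}
A vector bundle of constant positive rank on $\ms X$ is \emph{regular} if its fiber at each geometric point is free over the group algebra of the stabilizer. We write $\ms E\sim\ms F$ if $\ms E^{\oplus a}\cong\ms F^{\oplus b}$ for some $a,b\geq1$. A regular bundle $\ms E$ is \emph{balanced} if $\ms E\otimes\ms E\sim\ms E$.
\end{Definition}

Direct sums and tensor products of regular bundles are regular.

\begin{Lemma}\label{lem:morita}
Let $\ms E$ be regular and let $R=\End(\ms E)$, a finite $A$-algebra.
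\begin{enumerate}
\item $\ms E$ is a projective generator of the category of quasi-coherent sheaves, so $\Hom(\ms E,-)$ is an equivalence onto right $R$-modules.
\item A regular bundle $\ms F$ of rank $n\rk\ms E$ is isomorphic to $\ms E^{\oplus n}$ Zariski locally on $\Spec A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Over the strict henselization of $A$ at a prime $\mathfrak p$ we have $\ms X=[\Spec B/G]$, where $B$ is local and $G$ acts trivially on its residue field $\kappa$. The closed fiber of a regular bundle is free over $\kappa[G]$, by the Noether--Deuring theorem. Lifting a basis and using Nakayama's lemma, we see that the bundle is a free module over the twisted group ring $B*G$. Exactness and faithfulness of $\Hom(\ms E,-)$ can be checked after these flat base changes. This gives (1).

For (2), the projective module $\Hom(\ms E,\ms F)$ becomes isomorphic to $R^n$ over the strict henselization. By Noether--Deuring the two modules are isomorphic over $\kappa(\mathfrak p)$. By projectivity and Nakayama's lemma they are isomorphic near $\mathfrak p$.
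\end{proof}

We will use the splitting and cancellation theorems of Serre and Bass \cite[Theorems 8.2 and 9.3]{Ba}, in the following form. Let $R$ be a finite $A$-algebra, and let $P$ be a finitely generated projective $R$-module which is free of rank $n>\dim A$ locally on $\Spec A$. Then $R$ is a direct summand of $P$. Moreover, if $P$ is stably isomorphic to $R^n$, then $P\cong R^n$.

\begin{Lemma}\label{lem:balanced}
Suppose that $\dim A<\infty$ and that $\ms X$ has a regular bundle. Then $\ms X$ has a balanced bundle, and it is unique up to $\sim$.
\end{Lemma}
\begin{proof}
The coherent sheaves that are projective objects are vector bundles, and they are closed under tensor product. Their rational Grothendieck group is therefore a commutative ring, possibly without unit. For $\ms F$ regular, put $\langle\ms F\rangle=[\ms F]/\rk\ms F$. We make three observations.

(a) \emph{Each difference $\langle\ms F\rangle-\langle\ms F'\rangle$ is nilpotent.} We may assume that the ranks are equal. By Lemma \ref{lem:morita}(2) there are maps $u_1,\dots,u_n:\ms F\to\ms F'$ such that at each point some $u_i$ is an isomorphism. The tensor product of these $n$ two-term complexes is an exact bounded complex of projectives. Hence $([\ms F]-[\ms F'])^n=0$.

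(b) \emph{We have $\langle\ms F\rangle=\langle\ms F'\rangle$ if and only if $\ms F\sim\ms F'$.} Indeed, equality gives $a[\ms F]=b[\ms F']$ in the integral Grothendieck group for some $a>\dim A$, and we apply cancellation over $\End(\ms F)$.

(c) \emph{A rational combination of classes $\langle\ms F\rangle$ whose coefficients sum to $1$ is again such a class.} Write the combination as $([\ms F_1]-[\ms F_2])/(r_1-r_2)$, with $\ms F_i$ regular of rank $r_i$ and $r_1>r_2$. For $n$ large and divisible, $\Hom(\ms F_2,\ms F_1^{\oplus n})$ is locally free over $\End(\ms F_2)$ of rank $nr_1/r_2>n+\dim A$. Splitting off $n$ free summands in turn gives $\ms F_1^{\oplus n}\cong\ms F_2^{\oplus n}\oplus\ms F$. At each step the complement is regular, by Krull--Schmidt. Then $\langle\ms F\rangle$ is the given combination.

Now let $x=\langle\ms E\rangle$ with $\ms E$ regular. By (a) we have $(x^2-x)^n=0$ for some $n$. Choose $P\in\Z[t]$ congruent to $0$ modulo $t^n$ and to $1$ modulo $(t-1)^n$. Then $P(x)$ is idempotent. By (c) it equals $\langle\ms F\rangle$ for some $\ms F$, and $\ms F$ is balanced by (b). Two idempotents with nilpotent difference are equal, so (a) and (b) give uniqueness.
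\end{proof}

\begin{Lemma}\label{lem:exists}
If $\dim A<\infty$, then $\ms X$ has a regular bundle.
\end{Lemma}
\begin{proof}
We may assume that $\Spec A$ is connected. Regular bundles exist \'etale locally on $\Spec A$. By \cite[Tag 02LH]{SP}, there is a finite locally free cover $\Spec A'\to\Spec A$ that Zariski locally factors through a given affine \'etale cover. So regular bundles exist on $\ms X'=\ms X\otimes_AA'$ Zariski locally.

Let $\mathfrak a$ be the set of $f\in A'$ such that $\ms X'$ has a regular bundle over $D(f)$. It is stable under multiplication by $A'$. If $f,f'\in\mathfrak a$, then $D(f+f')$ is the union of the affine opens $D(f(f+f'))$ and $D(f'(f+f'))$. By Lemma \ref{lem:balanced} there is a balanced bundle over each, and suitable multiples of the two are isomorphic over the intersection. Gluing them shows that $f+f'\in\mathfrak a$. So $\mathfrak a$ is an ideal contained in no prime, and $\ms X'$ has a regular bundle $\ms E'$.

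Each geometric fiber of the pushforward of $\ms E'$ to $\ms X$ is an iterated extension of geometric fibers of $\ms E'$. So the pushforward is regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quot}]
It suffices to find a torsor $Y\to\ms X$ under a finite group such that $Y$ has trivial stabilizers. Such a $Y$ is an algebraic space, proper and quasi-finite over $A$, and hence affine.

(1) By spreading out we may assume that $A$ is local. Let $\ms G\subset\ms X$ be the residual gerbe of the closed point, and let $\ms E$ be a regular bundle. Choose a finite \'etale map $s:\Spec L\to\ms G$ with $L$ a field. The \'etale algebra $\ms B=s_*\ms O$ is regular as a bundle on $\ms G$. After replacing $\ms E$ and $\ms B$ by sums of copies of themselves, Lemma \ref{lem:morita}(2) gives $\ms E|_{\ms G}\cong\ms B$. Since $\ms E\otimes\ms E$ is projective, the multiplication of $\ms B$ lifts to a map $\mu:\ms E\otimes\ms E\to\ms E$.

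Let $r=\rk\ms E$. In the bundle of lines $[v:t]$ in $\ms E\oplus\ms O$, let $\ms Z$ be defined by $\mu(v,v)=tv$. Locally this is a system of $r$ equations in $\PP^r$. Over a geometric point of $\ms G$ the equations are $v_i^2=tv_i$. They define $2^r$ reduced points, which the stabilizer permutes faithfully. By the Jacobian criterion and properness, $\ms Z\to\ms X$ is finite \'etale. The associated torsor $Y$ under the symmetric group $S_{2^r}$ has trivial stabilizers over the closed point, and therefore everywhere.

(2) Let $\ms E$ be balanced. Its Frobenius pullback $F^*\ms E$ is balanced of the same rank. After replacing $\ms E$ by a multiple, Lemma \ref{lem:balanced} gives an isomorphism $F^*\ms E\cong\ms E$. By Lang's theorem, the frames of $\ms E$ fixed by this isomorphism form a $\GL_r(\F_p)$-torsor $Y\to\ms X$, where $r=\rk\ms E$. Stabilizers act faithfully on $\ms E$, so $Y$ has trivial stabilizers.
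\end{proof}

\section{Curves over quotient stacks}\label{sec:curves}

Fix a prime $p$, a finite group $\Gamma$ and an integer $m\geq0$. We work over $O=\Z_{(p)}$. Put $I=\Gamma\times\{1,\dots,m\}$, and let $\Gamma$ act on $V=\A^I_O$ by permuting the coordinates.

\begin{Theorem}\label{thm:curves}
For some arbitrarily large values of $g$, there are a $\Gamma$-stable open subscheme $V^\circ\subset V$ containing the whole fiber $V_{\F_p}$ and a closed immersion $[V^\circ/\Gamma]\to\ms M_{g}$ over $O$.
\end{Theorem}

\subsection{Dihedral covers of a fixed curve}

Put $\wt\Gamma=\Gamma\times\langle\iota\rangle$, where $\iota$ has order $2$. As in \cite[\S3]{BL}, we start from a construction of Serre \cite{Se}.

\begin{Lemma}\label{lem:serre}
There is a curve $C$ of genus $\geq2$ over $O$ with a free action of $\wt\Gamma$.
\end{Lemma}
\begin{proof}
Let $\PP^n$ be the projective space of $O[\wt\Gamma]^{\oplus2}$. The non-free locus has codimension $\geq2$ in the special fiber. The quotient $\PP^n/\wt\Gamma$ is projective over $O$, and the image of the free locus is smooth over $O$.

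By Poonen's Bertini theorem \cite[Theorem 1.2]{Po}, over a finite field there are hypersurfaces of large degree that are transverse to a given smooth quasi-projective scheme and avoid a given finite set. Applying this $n-1$ times, we cut the special fiber of $\PP^n/\wt\Gamma$ down to a smooth one-dimensional scheme inside the image of the free locus. Lift the equations to $O$, and let $C\subset\PP^n$ be their common zero scheme. It is smooth and avoids the non-free locus along the special fiber, hence everywhere. Its fibers are complete intersections of large degree, so they are geometrically connected of genus $\geq2$.
\end{proof}

Let $C$ be any such curve. Put $B=C/\iota$, a curve of genus $g_B\geq2$ with a free $\Gamma$-action. Fix an odd prime $\ell\neq p$. Let $L$ be a line bundle on $C$ of large degree $n$, pulled back from $C/\wt\Gamma$. In the linear system $|L|$, let $|L|^\circ$ be the open subscheme of divisors $D$ such that $D+\iota D$ is \'etale over the base.

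For $D=\operatorname{div}(s)$ in $|L|^\circ$ define
\[
\wt E_D=\{s\,u^\ell=(\iota^*s)\,v^\ell\}\subset C\times\PP^1 .
\]
This is a curve, cyclic of degree $\ell$ over $C$. The involution $(c,[u:v])\mapsto(\iota c,[v:u])$ acts freely on it, and we let $E_D$ be the quotient. The map $\pi_D:E_D\to B$ has degree $\ell$. It is totally ramified over the image $\ol D\cong D$ of $D$ and \'etale elsewhere. So the genus $g$ of $E_D$ satisfies
\[
2g-2=\ell(2g_B-2)+(\ell-1)n .
\]
Each $\gamma\in\Gamma$ induces an isomorphism $E_D\to E_{\gamma D}$. We obtain a morphism $[\,|L|^\circ/\Gamma]\to\ms M_g$.

We control isomorphisms with the Castelnuovo--Severi inequality, as in \cite{MV} and \cite{BL}. It states that if a function field of genus $g$ is generated by two subfields of indices $d_i$ and genera $g_i$, then $g\leq d_1g_1+d_2g_2+(d_1-1)(d_2-1)$ \cite[Theorem 3.11.3]{St}. We take $n$ so large that $g>2\ell g_B+(\ell-1)^2$.

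\begin{Lemma}\label{lem:isom}
Let $k$ be an algebraically closed field, let $D,D'\in|L|^\circ(k)$, and let $\alpha:E_D\to E_{D'}$ be an isomorphism. Then $\alpha$ covers an automorphism $\beta$ of $B_k$, and $\beta$ determines $\alpha$. Moreover, $\beta$ lifts to some $\sigma\in\Aut(C_k)$ with $\sigma^*D'=D$.
\end{Lemma}
\begin{proof}
The maps $\pi_D$ and $\pi_{D'}\alpha$ define two subfields of $k(E_D)$ of prime index $\ell$. By Castelnuovo--Severi they do not generate $k(E_D)$, so they are equal. This gives $\beta$.

The cover $\wt E_D\to B_k$ is Galois, with dihedral group of order $2\ell$. It is the Galois closure of $\pi_D$, and $C_k$ is its only quadratic subcover. As $\pi_D$ has prime degree and is not Galois, it has no nontrivial automorphism. So $\beta$ determines $\alpha$.

The isomorphism $\alpha$ lifts to the Galois closures, and thus gives a lift $\sigma\in\Aut(C_k)$ of $\beta$. By Kummer theory,
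\[
\sigma^*(D'-\iota D')\equiv j(D-\iota D)\pmod\ell
\]
for some $j$ prime to $\ell$. The coefficients of $\sigma^*(D'-\iota D')$ and of $D-\iota D$ lie in $\{0,1,-1\}$, and $\ell\geq3$. Hence $j\equiv\pm1$, and $\sigma^*D'$ is $D$ or $\iota D$. In the second case we replace $\sigma$ by $\sigma\iota$.
\end{proof}

\begin{Lemma}\label{lem:finite}
The morphism $|L|^\circ\to\ms M_g$ is unramified and proper.
\end{Lemma}
\begin{proof}
Let $D_\epsilon$ be a first order deformation of $D\in|L|^\circ(k)$ such that $E_{D_\epsilon}$ is a trivial deformation of $E_D$. Then $\pi_{D_\epsilon}$ is a deformation of the morphism $\pi_D$ with fixed source and target. It is trivial, because $H^0(E_D,\pi_D^*T_B)=0$. From the local equation $z^\ell=t$ we see that the annihilator of $(\pi_{D_\epsilon})_*\Omega_{E_{D_\epsilon}/B}$ is the ideal of $\ol D_\epsilon$. So $D_\epsilon+\iota D_\epsilon$ is a constant deformation, and so is its open and closed part $D_\epsilon$. Thus the morphism is unramified.

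We now check the valuative criterion. Let $R$ be a discrete valuation ring over $O$ with fraction field $K$, and let $D_K\in|L|^\circ(K)$. Suppose that $E_{D_K}$ extends to a curve $E$ over $R$. The point $D_K$ extends to some $D\in|L|(R)$. As $\ms M_g$ is separated, it suffices to show that $D\in|L|^\circ(R)$, and for this we may extend $R$.

The surface $E$ is regular and the fibers of $B$ contain no rational curves. So $\pi_{D_K}$ extends to a morphism $\pi:E\to B_R$, which is finite and flat of degree $\ell$. We may assume that the ramification points of the generic fiber extend to sections $P_1,\dots,P_n$ of $E$. Then $\pi^*(\pi(P_i))=\ell P_i$. Hence the special fiber $\pi_0$ is totally and tamely ramified at the specialization of each $P_i$, and its ramification divisor has multiplicity exactly $\ell-1$ there. On the other hand, $\pi_0$ is separable, so the ramification divisor of $\pi$ is horizontal and equals $(\ell-1)\sum P_i$. Therefore the $P_i$ are disjoint. By total ramification the sections $\pi(P_i)$ are also disjoint. Since $D+\iota D$ is the preimage of $\sum\pi(P_i)$ in $C_R$, it is \'etale over $R$.
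\end{proof}

\subsection{An affine space of branch divisors}

The next lemma uses a device of Abhyankar and Kedlaya \cite{Ke}: adding a $p$th power to a function does not change its differential.

\begin{Lemma}\label{lem:linear}
There are line bundles $L$ as above, of arbitrarily large degree, with a $\Gamma$-equivariant immersion $V\to|L|$, $y\mapsto D_y$, such that the following hold.
\begin{enumerate}
\item $V^\circ=V\cap|L|^\circ$ is closed in $|L|^\circ$ and contains $V_{\F_p}$.
\item Let $k$ be algebraically closed, $y,y'\in V(k)$, and $\sigma\in\Aut(C_k)$ with $\sigma^*D_{y'}=D_y$. If $k$ has characteristic $p$, or if $\sigma\in\wt\Gamma$, then $\sigma\in\Gamma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $G=\Aut(C_{\ol\F_p})$, a finite group, and let $K=\F_p(C)^\Gamma$. We first find $f\in K$ such that
\begin{equation}\label{eq:f}
\sigma^*df\text{ and }df\text{ are linearly independent for all }\sigma\in G\setminus\Gamma .
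\end{equation}
Let $K_1\subset K$ be the infinite subfield of $G$-invariant functions. For $\sigma\in G\setminus\Gamma$ and $c\in\ol\F_p$ with $c^{|G|}=1$, the set $\{f\in K:\sigma^*df=c\,df\}$ is a $K_1^p$-subspace of $K$. It is a proper subspace. Otherwise, taking $f$ with $df\neq0$ and comparing $f$ with $t^pf$, we would find that $\sigma$ fixes every $t\in K$, so that $\sigma\in\Gamma$. Any $f$ outside these finitely many subspaces satisfies \eqref{eq:f}. In particular $df\neq0$ and $f\neq\iota^*f$.

By the normal basis theorem there are $\F_p$-linearly independent functions $\ol h_i\in\F_p(B)$, for $i\in I$, which $\Gamma$ permutes as it permutes $I$. Choose a nonempty relative effective divisor $H\subset C$, pulled back from $C/\wt\Gamma$, whose special fiber contains the poles of $f$ and of the $\ol h_i$, and the zeros of $df$ and of $f-\iota^*f$. The scheme $C\setminus H$ is affine. By lifting one function in each $\Gamma$-orbit, we lift the $\ol h_i$ to $\iota$-invariant functions $h_i$ on $C\setminus H$ which $\Gamma$ permutes in the same way.

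Every sufficiently large and divisible integer $a$ has the following properties.
\begin{itemize}
\item[(i)] The $h_i^p$ are sections of $\ms O((pa-1)H)$, and so is $f$ on the special fiber.
\item[(ii)] There is a $\wt\Gamma$-invariant function $h$ on $C_{\F_p}$ with polar divisor exactly $aH$.
\item[(iii)] For all $\sigma\in G$, the divisor $a(H-\sigma^*H)$ is principal on $C_{\ol\F_p}$.
\item[(iv)] For all $\sigma\in G$, the zeros and poles of $\sigma^*df/df$ have order less than $pa$.
\end{itemize}
Here (ii) follows from Riemann--Roch on $C/\wt\Gamma$, and (iii) holds because divisor classes of degree zero over $\ol\F_p$ are torsion. Put $L=\ms O(paH)$. As $a$ is large, $f+h^p$ lifts to a $\Gamma$-invariant section $s_0$ of $L$. Define
\[
s_y=s_0+\sum_{i\in I}y_ih_i^p ,
\]
and let $D_y$ be the zero divisor of $s_y$ as a section of $L$.

Taking differentials and using \eqref{eq:f}, we see that $s_0$, $\iota^*s_0$ and the $h_i^p$ are linearly independent modulo $p$. They are therefore independent in every fiber. So $s_0$ and the $h_i^p$ span a linear subspace $\Pi\subset|L|$, and $y\mapsto D_y$ identifies $V$ equivariantly with the complement of a hyperplane in $\Pi$. The divisors in this hyperplane are $\iota$-invariant, so they are not in $|L|^\circ$. Thus $V^\circ=\Pi\cap|L|^\circ$ is closed in $|L|^\circ$.

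Let $y$ be a geometric point of characteristic $p$. By (i) and (ii), $D_y$ avoids $H$. Away from $H$, neither $ds_y=df$ nor $s_y-\iota^*s_y=f-\iota^*f$ has a zero. So $D_y$ is reduced and disjoint from $\iota D_y$. This proves (1).

Suppose that $\sigma^*D_{y'}=D_y$. If $\sigma$ were in $\Gamma\iota$, then $\sigma^*s_{y'}$ would be a scalar multiple of $s_y$, contrary to the linear independence above. Now let $\sigma$ be arbitrary, with $k$ of characteristic $p$. The function $\sigma^*s_{y'}/s_y$ has divisor $pa(H-\sigma^*H)$. By (iii) it equals $t^p$ for some $t\in k(C)$. Differentiating gives $\sigma^*df=t^p\,df$. By (iv) the function $t$ is constant, and by \eqref{eq:f} we have $\sigma\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
We first carry out the construction with $m=0$. It gives a curve over $O$ with a free $\Gamma$-action. By Lemmas \ref{lem:isom} and \ref{lem:linear}(2), its geometric special fiber has automorphism group exactly $\Gamma$. The automorphism scheme is finite and unramified over $O$, so the same holds for the geometric generic fiber.

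As $\Gamma$ was arbitrary, we may apply this to $\wt\Gamma$. We then start again, with a curve $C$ on which $\wt\Gamma$ acts freely and whose geometric fibers all have automorphism group $\wt\Gamma$. Now Lemma \ref{lem:linear}(2) applies to every $\sigma$. Together with Lemma \ref{lem:isom}, it shows that each isomorphism $E_{D_y}\to E_{D_{y'}}$ over an algebraically closed field is induced by some $\gamma\in\Gamma$ with $\gamma y=y'$. This $\gamma$ is unique, because $\Gamma$ acts faithfully on $B$.

So $[V^\circ/\Gamma]\to\ms M_g$ is fully faithful on geometric points. It is therefore representable and universally injective. By Lemmas \ref{lem:finite} and \ref{lem:linear}(1) it is proper and unramified. A morphism with these properties is a closed immersion \cite[Tag 04XV]{SP}.
\end{proof}

\section{Abelian varieties over quotient stacks}\label{sec:ab}

The automorphism group of the Jacobian of a non-hyperelliptic curve has $\{\pm1\}$ as a direct factor. To reach all signs we use a different source of abelian varieties, analogous to the construction of unimodular lattices from self-dual codes \cite{CS}.

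\subsection{Gluing elliptic curves}

Let $I$ be a finite set. Let $B=\prod_{i\in I}E_i$ be a product of elliptic curves over a scheme $T$, with its product principal polarization $\lambda$. Fix $n\geq1$, not necessarily invertible on $T$.

\begin{Definition}
A \emph{gluing subgroup of level $n$} is a finite locally free subgroup $K\subset B[n]$ of order $n^{|I|}$ such that $K$ is isotropic for the Weil pairing and, in each geometric fiber, $K\cap\prod_{i\in I'}E_i=0$ for all $I'\subset I$ with $|I'|\leq n^2$.
\end{Definition}

Let $q:B\to B/K$ be the quotient map. By descent of polarizations \cite[\S23]{Mu}, $B/K$ has a unique principal polarization $\mu$ with $q^*\mu=n\lambda$. We call an isomorphism $\prod E_i\to\prod E_i'$ \emph{monomial} if it is given by a permutation $\pi$ of $I$ and isomorphisms $E_i\to E'_{\pi(i)}$.

\begin{Lemma}\label{lem:frame}
Let $T$ be connected, and let $K\subset B$ and $K'\subset B'$ be gluing subgroups of level $n$. Every isomorphism $\alpha:(B/K,\mu)\to(B'/K',\mu')$ is induced by a unique monomial isomorphism $B\to B'$ carrying $K$ to $K'$.
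\end{Lemma}
\begin{proof}
Let $r:B'/K'\to B'$ be the isogeny with $rq'=n$ and $q'r=n$. Then $r^*\lambda'=n\mu'$. So $\psi=r\alpha q:B\to B'$ satisfies $\psi^*\lambda'=n^2\lambda$. Writing $\psi=(\psi_{ji})$ with $\psi_{ji}:E_i\to E_j'$, we get $\sum_j\deg\psi_{ji}=n^2$ for each $i$. Thus $\psi(E_i)$ lies in a product of at most $n^2$ factors of $B'$. This product meets $K'$ trivially in each fiber, and hence over $T$.

Since $q'\psi=n\alpha q$, we have $\psi(B[n])\subset K'$. It follows that $\psi$ kills each $E_i[n]$. So $\psi=n\phi$ for an isogeny $\phi$ with $\sum_j\deg\phi_{ji}=1$ for each $i$. Such a $\phi$ is monomial, and $q'\phi=\alpha q$. This equation also determines $\phi$.
\end{proof}

\subsection{Codes with prescribed symmetry}

Let $\Gamma$ be a finite group with a central element $z$ of order $2$. Put $\ol\Gamma=\Gamma/\langle z\rangle$ and $R_\Gamma=\Z[\Gamma]/(1+z)$. For a finite set $J$, let $\Lambda=R_\Gamma^J$. A choice of coset representatives identifies $\Lambda$ with $\Z^I$, where $I=\ol\Gamma\times J$, and we give it the standard inner product. The group $\Gamma$ acts faithfully by signed permutations, with $z$ acting as $-1$.

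The \emph{weight} of a vector indexed by $I$ is the size of its support. Let $e_1,e_2$ be the standard basis of $(\Z/N)^2$. The group $\SL_2(\Z/N)^I\rtimes S_I$ acts on $\Lambda\otimes(\Z/N)^2=((\Z/N)^2)^I$ and preserves weights.

\begin{Lemma}\label{lem:code}
Let $\Gamma_0$ be a finite group with a central element $z$ of order $2$, and let $w,M\geq1$. There is a nonempty finite set $J$, of size divisible by $M$, with the following property. Let $Z$ be any sufficiently large finite cyclic group, and put $\Gamma=\Gamma_0\times Z$. Then $\Lambda=R_\Gamma^J$ has $\Gamma$-stable sublattices $\Lambda_1$ and $\Lambda_2$, each the orthogonal complement of the other, such that for all $N\geq3$ the subgroup
\[
H=\Lambda_1e_1+\Lambda_2e_2\subset\Lambda\otimes(\Z/N)^2
\]
satisfies the following.
\begin{enumerate}
\item Every nonzero element of $H$ has weight $>w$.
\item The stabilizer of $H$ in $\SL_2(\Z/N)^I\rtimes S_I$ is the product of $\Gamma$ and the group of matrices $\operatorname{diag}(\epsilon,\epsilon^{-1})$ acting identically on all coordinates.
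\end{enumerate}
\end{Lemma}

The proof combines Frucht's realization of groups by graphs \cite{Fr} with the use of girth to bound weights, as in Tanner \cite{Ta}.

\begin{proof}
\emph{Step 1: a graph.} Let $k$ be a large multiple of $4M$. Let $U=\{1,\dots,k\}$, and let $W$ be the set of subsets $\{i,j\}\subset U$ with $i+j>k$, where $i=j$ is allowed. Then $|W|=k(k+2)/4$. So $J=U\sqcup W$ has $k(k+6)/4$ elements, a multiple of $M$. Let $Q$ be the connected bipartite graph on $J$ in which $u\in U$ is joined to $v\in W$ when $u\notin v$. The vertex $u\in U$ has degree $|W|-u\geq2k$, and these degrees are distinct. The vertices in $W$ have degree $k-1$ or $k-2$, and their neighborhoods are distinct.

Choose a spanning tree, and let $c_0,\dots,c_r$ be the remaining edges. As $k$ is large, $r\geq|\Gamma_0|$. Let $Z=\langle\zeta\rangle$ have order $>2^{r+1}$. Label the edges of the tree by $1\in\Gamma$ and label $c_j$ by $(\gamma_j,\zeta^{2^j})$, where $\gamma_0=1$ and $\gamma_1,\dots,\gamma_r$ exhaust $\Gamma_0$. Write $\omega(v,u)$ for the label of the edge from $v\in W$ to $u\in U$.

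Let $\wt Q$ be the graph on $I=\ol\Gamma\times J$ in which $(\gamma,v)$ is joined to $(\gamma\omega(v,u),u)$. It is a Galois covering of $Q$ with group $\ol\Gamma$. It is connected, because the labels generate $\Gamma$. Write $\wt U$ and $\wt W$ for its two sides. An automorphism of $\wt Q$ that preserves the sides acts trivially on images in $U$, by degrees, and then on images in $W$, by neighborhoods. So it lies in $\ol\Gamma$.

The graph $\wt Q$ has no cycle of length $\leq6$. Indeed, such a cycle would project to a closed walk without backtracking of length $4$ or $6$ in the simple bipartite graph $Q$. Such a walk is a cycle. But the $Z$-component of the label of a cycle is $\zeta^{\sum\pm2^j}$, where $j$ runs over a nonempty subset of $\{0,\dots,r\}$, and this is not $1$.

\emph{Step 2: the code.} Let $\Phi:R_\Gamma^W\to R_\Gamma^U$ be the map of left $R_\Gamma$-modules with matrix $(\omega(v,u))$, with zeros at non-edges. Over $\Z$ it is an adjacency matrix of $\wt Q$ with signs. Let $\Lambda_1$ be the graph of $\Phi$ and $\Lambda_2$ the graph of $-\Phi^t$. These are $\Gamma$-stable orthogonal complements. The \emph{star} of a vertex consists of the vertex and its neighbors. Then $H$ has a basis $(h_i)_{i\in I}$ over $\Z/N$ in which $h_i$ is supported on the star of $i$. Its entries there are $\pm e_1$ if $i\in\wt W$, and $\pm e_2$ if $i\in\wt U$.

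Let $h=\sum_{i\in\Sigma}a_ih_i$ with all $a_i\neq0$ and $|\Sigma|\geq2$. We claim that $h$ has weight at least $\deg i+\deg i'\geq2k-4$, for some distinct $i,i'\in\Sigma$. This is clear if $\Sigma$ consists of one vertex from each side. The support of $h$ is the union of the supports of its $e_1$-part and its $e_2$-part, so in all other cases we may assume that $\Sigma$ lies on one side. The support then contains $\Sigma$ and every vertex with exactly one neighbor in $\Sigma$. If no two elements of $\Sigma$ have a common neighbor, the claim follows. Otherwise, take $i,i'\in\Sigma$ with a common neighbor. Each of the $\deg i+\deg i'-2$ other neighbors of $i$ or $i'$ either lies in the support or has a neighbor in $\Sigma\setminus\{i,i'\}$. The vertices of the support obtained in this way are distinct, since there is no cycle of length $\leq6$. Adding $i$ and $i'$ proves the claim.

So the nonzero elements of $H$ of weight $\leq k$ are exactly the nonzero multiples of the $h_i$ with $i\in\wt W$. These have weight $\geq k-1>w$, which gives (1).

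\emph{Step 3: the stabilizer.} Let $g=((g_j),\pi)$ stabilize $H$. By Step 2, $\pi$ permutes the stars of the vertices of $\wt W$. A vertex belongs to $\wt W$ if and only if it lies in exactly one of these stars. So $\pi$ is an automorphism of $\wt Q$ that preserves the sides. After composing with an element of $\Gamma$ we may assume that $\pi=1$.

For $i\in\wt W$ we now have $gh_i=\epsilon_ih_i$, so $g_je_1=\epsilon_ie_1$ for all $j$ in the star of $i$. By connectedness all the $\epsilon_i$ equal one unit $\epsilon$. Hence $g_je_2=\epsilon^{-1}e_2+b_je_1$ for some $b_j$. For $i\in\wt U$, the element $gh_i-\epsilon^{-1}h_i$ lies in $\Lambda_1e_1$ and is supported in the star of $i$. It is therefore a combination of the $h_j$ with $j$ adjacent to $i$. If some $h_j$ occurred, then any other neighbor of $j$ would lie in the support, as there is no $4$-cycle. But such a neighbor is not in the star of $i$. So $gh_i=\epsilon^{-1}h_i$, and all the $b_j$ vanish.
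\end{proof}

\subsection{Local embeddings}

\begin{Theorem}\label{thm:ablocal}
Let $S$ be affine and let $Y_0$ be an affine $S$-scheme of finite type with an action of a finite group $\Gamma_0$. Let $z\in\Gamma_0$ be a central element of order $2$ that acts trivially. Then every point $x$ of $[Y_0/\Gamma_0]$ has an open neighborhood that admits a closed immersion into $\ms A_{g}\times_SS'$ taking $z$ to $-1$, for some open $S'\subset S$. We may take $g$ arbitrarily large.
\end{Theorem}
\begin{proof}
After shrinking $S$, some $N\in\{3,4\}$ is invertible. Note that $(\Z/N)^\times=\{\pm1\}$. Let $T$ be the fine moduli scheme over $\Z[1/N]$ of elliptic curves $E$ with an isomorphism $E[N]\cong\Z/N\times\mu_N$ compatible with the Weil pairing. Its compactification is a curve of genus $0$ over $\Z[1/N]$ with a cuspidal section \cite{DR}. So $T$ is an open subscheme of $\A^1$ that is dense in every fiber.

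Apply Lemma \ref{lem:code} with $w=N^2$, and with $M$ larger than the size of some generating set of $\ms O(Y_0)$ over $\ms O(S)$. Take $Z=(\Z/r)^\times$ for a large prime $r$, and shrink $S$ so that $r$ is invertible.

Over $T^I$ we have the product $B=\prod E_{t_i}$. The group $\Gamma$ acts on $T^I$ by permutations, and compatibly on $B$ by signed permutations. The subgroup
\[
K=(\Lambda_1\otimes\Z/N)\oplus(\Lambda_2\otimes\mu_N)\subset B[N]
\]
is a $\Gamma$-stable gluing subgroup of level $N$. So $B/K$ defines a morphism $[T^I/\Gamma]\to\ms A_{|I|}$ over $\Z[1/N]$ that takes $z$ to $-1$. We claim that it is a closed immersion.

Let $t$ and $t'$ be points of $T^I$ with values in a connected scheme. By Lemma \ref{lem:frame}, an isomorphism between their images comes from a unique monomial isomorphism $\phi:B_t\to B_{t'}$ preserving $K$. By Lemma \ref{lem:code}(2), there is a unique $\gamma\in\Gamma$ with the same effect on $N$-torsion as $\phi$. Then $\phi\gamma^{-1}$ is a tuple of isomorphisms of elliptic curves with level structure. Hence $t'=\gamma t$ and $\phi=\gamma$, and the morphism is a monomorphism. It is proper by the valuative criterion: if $B_t/K$ has good reduction, then so does each $E_{t_i}$, and the level structures extend. This proves the claim.

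Choose generators $(f_j)_{j\in J}$ of $\ms O(Y_0)$, one of which is $0$. Put $Y=Y_0\otimes_\Z\Z[\zeta_r]$, so that $[Y/\Gamma]=[Y_0/\Gamma_0]$. The functions $f_j+\zeta_r$ generate $\ms O(Y)$. Their $\ol\Gamma$-translates therefore define an equivariant closed immersion $Y\to\A^I_S$. Fix a geometric point above $x$. At any point of $Y$ over it, each coordinate is the sum of a primitive $r$th root of unity and an element of a finite set that does not depend on $r$. The complement of $T$ in $\A^1$ has finite fibers, so for large $r$ all these points lie in $T^I$. Thus $[(Y\cap T^I_S)/\Gamma]$ is the required neighborhood of $x$.
\end{proof}

\subsection{Global embeddings in characteristic $p$}

We now keep the elliptic curves fixed and vary an infinitesimal part of the gluing subgroup, in the manner of Moret-Bailly \cite{MB}.

\begin{Lemma}\label{lem:selfdual}
Let $w,r\geq1$. There is an $M$ such that, for every positive multiple $n$ of $M$, there are subspaces $P,P'\subset\F_p^n$ with $P=P^\perp$, $\dim P'=r$ and $P\cap P'=0$, for which every nonzero vector of $P\oplus P'$ has weight $>w$.
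\end{Lemma}
\begin{proof}
Let $D_0\subset\F_p^{p^s}$ be the space of functions on $\F_p^s$ given by polynomials of degree $<w$. Such functions take arbitrary values on any $w$ points, so nonzero vectors of $D_0^\perp$ have weight $>w$. For large $s$ we have $\dim D_0\leq p^s/4$. We also have $D_0\subset D_0^\perp$, since a polynomial of degree $<s(p-1)$ sums to zero over $\F_p^s$.

Take $M=4rp^s$, and let $D\subset\F_p^n$ be the direct sum of $n/p^s$ copies of $D_0$. If $a^2+b^2=-1$, then $(1,0,a,b)$ and $(0,1,-b,a)$ span a self-dual subspace of $\F_p^4$. So $\F_p^n$ has a self-dual subspace $P_0$. Then $P=(P_0\cap D^\perp)+D$ is self-dual and has codimension $\geq n/4\geq r$ in $D^\perp$. We choose $P'$ inside a complement of $P$ in $D^\perp$.
\end{proof}

\begin{Theorem}\label{thm:abglobal}
Let $Y_0$ be a quasi-projective scheme over a field $K_0$ of characteristic $p$, with an action of a finite group $\Gamma_0$. Let $z\in\Gamma_0$ be a central element of order $2$ that acts trivially. Then there is an immersion $[Y_0/\Gamma_0]\to\ms A_g$, for some $g$, whose image lies in the supersingular locus.
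\end{Theorem}
\begin{proof}
\emph{Step 1: choices.} The tensor product of the translates of a very ample line bundle on $Y_0$ is very ample and $\ol\Gamma_0$-linearized. Finitely many of its sections and their translates give an equivariant immersion $Y_0\to\PP(V)_{K_0}$, where $V$ is a free $\F_p[\ol\Gamma_0]$-module. Put $r=\dim V$ and $e=|\ol\Gamma_0|$.

Choose an elliptic curve $E$ over $\F_p$ whose Frobenius satisfies $F^2=-p$ and whose only automorphisms over $\F_p$ are $\pm1$. The second condition is automatic for $p\neq3$, and for $p=3$ we take $y^2=x^3+x$. We have $E[F]\cong\alpha_p$. Choose an odd prime $N\neq p$ modulo which $-p$ is a square. Then $E[N]=M_1\oplus M_2$, where the $M_i$ are the eigenlines of Frobenius.

Put $w=(Np)^2$. Take $M$ from Lemma \ref{lem:selfdual}. Then take $J$, $\Gamma=\Gamma_0\times Z$ and $\Lambda_1,\Lambda_2$ from Lemma \ref{lem:code}. Finally take $P,P'\subset\F_p^J$ from Lemma \ref{lem:selfdual}. Put $\wt P=R_\Gamma\otimes P$ and $\wt P'=R_\Gamma\otimes P'$. These are $\Gamma$-stable subspaces of $\Lambda/p=\F_p^I$. The first is self-dual, and nonzero vectors of $\wt P\oplus\wt P'$ have weight $>w$. Let $\Gr$ be the Grassmannian of $e$-dimensional subspaces of $\wt P'$.

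\emph{Step 2: an immersion into $[\Gr/\Gamma]$.} The $\Gamma_0$-module $R_{\Gamma_0}$ is induced from $\langle z\rangle$, and $z$ acts trivially on $V$. Hence $R_{\Gamma_0}\otimes V$, with the diagonal action, is isomorphic to $R_{\Gamma_0}\otimes P'$. Sending a line $l\subset V$ to $R_{\Gamma_0}\otimes l$ thus gives a $\Gamma_0$-equivariant immersion $y\mapsto W_y$ of $Y_0$ into the Grassmannian of $R_{\Gamma_0}\otimes P'$. Now $\wt P'$ is the direct sum of the $Z$-translates of $R_{\Gamma_0}\otimes P'$. So $(y,\zeta)\mapsto\zeta W_y$ is a $\Gamma$-equivariant immersion $Y_0\times Z\to\Gr_{K_0}$. Since $[(Y_0\times Z)/\Gamma]=[Y_0/\Gamma_0]$, it remains to embed $[\Gr/\Gamma]$ over $\F_p$.

\emph{Step 3: the family.} Let $B=E\otimes\Lambda=E^I$. Put
\[
H=(\Lambda_1\otimes M_1)\oplus(\Lambda_2\otimes M_2)\subset B[N],\qquad G=E[p]\otimes\wt P\subset B[p].
\]
The subgroup $G$ is its own annihilator under the Weil pairing.

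A point $W$ of $\Gr$ with values in a scheme $T$ is a subbundle of $\wt P'\otimes\ms O_T$. Its Frobenius kernel is a finite locally free subgroup $L_W\subset(\alpha_p\otimes\wt P')_T$ of order $p^e$, with Lie algebra $W$. It is isotropic, because $B[F]$ is. It embeds in $B[p]/G$, which is the Cartier dual of $G$. Dually, $G$ surjects onto the Cartier dual of $L_W$. So $G\cap L_W^\perp$ is finite locally free of order $p^{|I|-e}$, and
\[
K_W=(G\cap L_W^\perp)\oplus L_W
\]
is isotropic of order $p^{|I|}$. It determines $W$, since $L_W$ is the intersection of $G+K_W$ with $E[p]\otimes\wt P'$.

The group $K_W$ lies in $E[p]\otimes(\wt P\oplus\wt P')$, which meets every product of at most $w$ factors of $B$ trivially. Therefore $H\oplus K_W$ is a gluing subgroup of level $Np$. The construction is $\Gamma$-equivariant. It gives a morphism $[\Gr/\Gamma]\to\ms A_{|I|}$ with supersingular image, and this morphism is proper.

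\emph{Step 4: isomorphisms.} Let $T$ be connected and let $W,W'\in\Gr(T)$. By Lemma \ref{lem:frame}, an isomorphism between their images comes from a unique monomial automorphism $\phi$ of $B_T$ that preserves $H$ and carries $K_W$ to $K_{W'}$. We claim that $\phi\in\Gamma$. By rigidity of homomorphisms, it suffices to check this at one geometric point.

By Lemma \ref{lem:code}(2), after composing with an element of $\Gamma$ we may assume that $\phi=(\phi_i)$ preserves each factor, and that all the $\phi_i$ act on $M_1\oplus M_2$ by the same diagonal matrix. The group $\Aut(E_{\ol\F_p})$ acts faithfully on $E[N]$. So the $\phi_i$ are all equal. They commute with Frobenius on $E[N]$, so they are defined over $\F_p$. Hence $\phi=\pm1\in\Gamma$, as claimed.

It follows that $K_{W'}=K_{\phi W}$, and so $W'=\phi W$. Thus $[\Gr/\Gamma]\to\ms A_{|I|}$ is a proper monomorphism, that is, a closed immersion.
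\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The local theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that an open substack of $\ms X$ admits an immersion into $\ms M_g$, $\ms A_g$ or $\ms A_g^{\rm rig}$. Its coarse space is then separated and quasi-finite over the coarse moduli scheme of curves or of abelian varieties. It is therefore a scheme \cite[Tag 03XX]{SP}. Substacks of $\ms A_g$ have the sign $-1$. This proves the necessity of the conditions.

Conversely, suppose that $X$ is a scheme, and let $x$ be a point of $\ms X$. By Proposition \ref{prop:quot}(1) we may assume that $S$ is affine and that $\ms X=[Y/\Gamma]$ with $Y$ affine.

(1) Choose $m$ generators of $\ms O(Y)$ over $\ms O(S)$. Their translates define a closed immersion
\begin{equation}\label{eq:univ}
\ms X\to[\A^I_\Z/\Gamma]\times S,\qquad I=\Gamma\times\{1,\dots,m\}.
\end{equation}
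The image of $x$ in $[\A^I_\Z/\Gamma]$ specializes to a closed point, whose residue characteristic is some prime $p$. The closed immersion of Theorem \ref{thm:curves} spreads out to a closed immersion $[V'/\Gamma]\to\ms M_g$ over $\Z[1/n]$. Here $p\nmid n$, and $V'$ is an open subscheme of $\A^I_{\Z[1/n]}$ containing $\A^I_{\F_p}$. The preimage of $[V'/\Gamma]$ in $\ms X$ is then an open neighborhood of $x$, and it is a closed substack of $\ms M_g$ over $S[1/n]$.

(2) Suppose that $\ms X$ has a sign. Replace $Y$ by a connected component that meets the fiber over $x$, and $\Gamma$ by the stabilizer of this component. The sign is then given by a central element of $\Gamma$ of order $2$ that acts trivially on $Y$. So Theorem \ref{thm:ablocal} applies.

For arbitrary $\ms X$, apply Theorem \ref{thm:ablocal} to $\ms X\times\mathrm B(\Z/2)$. The resulting immersion takes the generator of $\Z/2$ to $-1$. It therefore descends to an immersion of a neighborhood of $x$ into $\ms A_g^{\rm rig}$.

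In (1) and (2) the immersions are closed over an open subscheme of $S$, and $g$ can be taken arbitrarily large. This gives the last sentence of the theorem.

(3) Let $g_1,\dots,g_d\geq2$ be distinct, and consider the product morphism $\prod\ms M_{g_i}\to\ms M^d_\omega$. An isomorphism between products of curves of these genera is a product of isomorphisms of the factors \cite[\S5.4]{BL}. So the morphism is fully faithful on geometric points. The K\"unneth formula gives $H^1(\prod C_i,T)=\bigoplus H^1(C_i,T_{C_i})$, and the source is smooth over $S$, so the morphism is \'etale. Hence it is an open immersion.

By (1), a neighborhood of $x$ admits an immersion into some $\ms M_{g_1}$. Applying (1) to $S$ itself and shrinking $S$, we get immersions $S\to\ms M_{g_i}$ for $2\leq i\leq d$, with $g_1<g_2<\dots<g_d$. The product of these $d$ immersions over $S$ is the required one.
\end{proof}

\subsection{The global theorem}

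\begin{proof}[Proof of Theorem \ref{thm:global}]
(1) By Proposition \ref{prop:quot}(2), the closed immersion \eqref{eq:univ} exists on the whole stack. By Theorem \ref{thm:curves}, $[\A^I_{\F_p}/\Gamma]$ is a closed substack of $\ms M_g$ over $\F_p$. We base change to $K_0$ and compose.

(2) Sufficiency is Theorem \ref{thm:abglobal}. For necessity, let $N\geq3$ be prime to $p$. Principally polarized abelian varieties with a basis of the $N$-torsion are classified by a quasi-projective scheme $A_{g,N}$ \cite[Theorem 7.9]{GIT}. We have $\ms A_g=[A_{g,N}/\GL_{2g}(\Z/N)]$, and $-1$ acts trivially on $A_{g,N}$. Given a substack of $\ms A_g$, we let $Y$ be its preimage in $A_{g,N}$.
\end{proof}

\subsection{Proofs of further results}

\begin{proof}[Proof of Corollary \ref{cor:gerbes}]
The gerbe $\ms G$ has a finite \'etale cover by the spectrum of a field. Taking a Galois closure, we get $\ms G=[\Spec L/\Gamma]$ with $L/K$ finite. Choose a $\Gamma$-stable finitely generated $K_0$-subalgebra $R\subset L$ with fraction field $L$. Then $\ms G\to[\Spec R/\Gamma]$ is a monomorphism that factors through every nonempty open substack. A sign on $\ms G$ is a central element of $\Gamma$ of order $2$ that acts trivially on $L$, so it extends to $[\Spec R/\Gamma]$.

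In each case Theorem \ref{thm:local} now gives a monomorphism from $\ms G$ to the moduli stack. Such a monomorphism identifies $\ms G$ with a residual gerbe \cite[Appendix A]{BL}. Conversely, $-1$ is a sign on every residual gerbe of $\ms A_\bullet$. For the last assertion take $K=K_0$ and $\ms G=\mathrm BG$, whose signs are the central $K$-points of $G$ of order $2$.
\end{proof}

The final proof adapts Fulton's argument \cite{Fu} for complements of nodal plane curves. It uses the following case of the Fulton--Hansen theorem \cite{FH}: if $X\to\PP^2$ and $\Delta\to\PP^2$ are finite, with $X$ an irreducible surface and $\Delta$ an irreducible curve, then $X\times_{\PP^2}\Delta$ is connected.

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Consider the stratum of $\ol{\ms M}_g$ that contains the image of the generic point. The normalization of its closure is the quotient stack of a product $\prod\ol{\ms M}_{g_i,n_i}$ by a finite group. Since $\PP^2$ is normal and simply connected, the morphism lifts to this product. We may treat the factors separately. Every morphism from $\PP^2$ to a one-dimensional scheme is constant, so we may also forget marked points one at a time. This reduces us to a family of stable curves of genus $\geq2$ that is smooth over a dense open $U\subset\PP^2$, whose complement is a divisor.

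Let $\rho:\pi_1(U)\to\operatorname{Sp}_{2g}(\Z)$ be the monodromy. By the Picard--Lefschetz formula, the local monodromy group at each point of $\PP^2$ is abelian and unipotent. Let $G$ be the image of $\rho$ modulo an integer $n$, and let $X\to\PP^2$ be the corresponding normal $G$-cover. The stabilizer $G_x$ of each $x\in X$ is then abelian.

Let $\Delta$ be the normalization of a component of $\PP^2\setminus U$. The scheme $Z=X\times_{\PP^2}\Delta$ is connected, and $G$ acts transitively on its irreducible components. Each component $Z_1$ determines a meridian $t(Z_1)\in G$, the canonical generator of its inertia group, and $t(\gamma Z_1)=\gamma t(Z_1)\gamma^{-1}$.

Suppose that components $Z_1$ and $Z_2$ meet at $(x,\delta)$. Over a general point of $\Delta$ near $\delta$, both have points near $(x,\delta)$, and these points are conjugate under $G_x$. So $Z_2=\gamma Z_1$ for some $\gamma\in G_x$. Since $t(Z_1)$ lies in the abelian group $G_x$, we get $t(Z_2)=t(Z_1)$. By connectedness all the $t(Z_i)$ are equal, and hence central.

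Meridians generate $\pi_1(U)$, so $G$ is abelian. This holds for every $n$, so the image of $\rho$ is abelian. It is generated by unipotent elements and is therefore unipotent. But $\rho$ is semisimple \cite[Th\'eor\`eme 4.2.6]{De}, so it is trivial. The period map thus lifts to a holomorphic map from $U$ to a bounded domain, and such a map is constant. By the Torelli theorem the original morphism is constant.
\end{proof}

\begin{thebibliography}{DDH}
\bibitem[Ba]{Ba} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.
\bibitem[Br]{Br} D. Bragg, \emph{Automorphism groups of curves over arbitrary fields}, preprint, 2023.
\bibitem[BL]{BL} D. Bragg and M. Lieblich, \emph{Murphy's Law for algebraic stacks}, arXiv:2402.00862v1.
\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.
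\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.
\bibitem[DDH]{DDH} S. Diaz, R. Donagi and D. Harbater, \emph{Every curve is a Hurwitz space}, Duke Math. J. \textbf{59} (1989), 737--746.
\bibitem[Fr]{Fr} R. Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.
\bibitem[Fu]{Fu} W. Fulton, \emph{On the fundamental group of the complement of a node curve}, Ann. of Math. \textbf{111} (1980), 407--409.
\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.
\bibitem[Ga]{Ga} O. Gabber, \emph{Some theorems on Azumaya algebras}, Lecture Notes in Math. \textbf{844}, Springer, 1981, 129--209.
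\bibitem[Ke]{Ke} K. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.
\bibitem[Kr]{Kr} A. Kresch, \emph{On the geometry of Deligne--Mumford stacks}, Algebraic geometry (Seattle 2005), Proc. Sympos. Pure Math. \textbf{80}, 2009, 259--271.
\bibitem[MV]{MV} D. Madden and R. Valentini, \emph{The group of automorphisms of algebraic function fields}, J. Reine Angew. Math. \textbf{343} (1983), 162--168.
\bibitem[MB]{MB} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque \textbf{86} (1981), 109--140.
\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem[MFK]{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
\bibitem[Ol]{Ol} M. Olsson, \emph{Algebraic spaces and stacks}, Amer. Math. Soc., 2016.
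\bibitem[Po]{Po} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004), 1099--1127.
\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.
\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[St]{St} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.
\bibitem[Sz]{Sz} L. Szpiro, \emph{Propri\'et\'es num\'eriques du faisceau dualisant relatif}, Ast\'erisque \textbf{86} (1981), 44--78.
\bibitem[Ta]{Ta} R. M. Tanner, \emph{A recursive approach to low complexity codes}, IEEE Trans. Inform. Theory \textbf{27} (1981), 533--547.
\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.
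\end{thebibliography}

\end{document}
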